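# Optimal diversity-induced resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest amplification that diversity can produce in globally coupled bistable units driven by a weak periodic signal of amplitude $A$. At the coupling for which diversity-induced resonance was discovered, we prove that Gaussian diversity gives a peak of height of order $A^{-4/3}$. The optimum over all distributions, system sizes, frequencies and initial states is much larger, and equals $(1.324\ldots+o(1))A^{-2}$. The optimal distribution is unique: it is the Riesz equilibrium measure of an interval. It makes the ensemble answer an arbitrarily weak signal with a square wave of finite amplitude. Such a response needs of order $A^{-3/4}$ units and a period of order $A^{-5/4}$, and both exponents are sharp.

---

The study of stochastic resonance established that noise can improve the response of a nonlinear system to a weak signal [1,2]. Tessone, Mirasso, Toral and Gunton [3] found that permanent differences between the units of an ensemble can do the same. Their simulations and approximate moment equations showed that the response of coupled bistable units is largest at an intermediate width of a Gaussian distribution of biases. This raises two questions: how large can the response be made, and which diversity makes it largest?

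Later work gives partial answers. A linear version of the problem is solvable [4]. Komin, Lacasa and Toral [5] analyzed the static bistable model, including its critical Gaussian diversity and Landau exponents. Liu et al. [6] compared several particular distributions. Patriarca et al. [7] simulated two-point and bimodal ones, and related the resonance to the cancellation of substrate forces on a dimer. Tuning unequal units to produce a line of equilibria is also a known idea in the theory of neural integrators [8]. To our knowledge, none of these works bounds the response over all distributions or finds the best one. In this Letter we do both, and we prove the Gaussian resonance of Ref. [3] for weak, slow signals.

The model is
$$\dot x_i=x_i-x_i^3+a_i+C(X-x_i)+F(t),\qquad F=A\sin\Omega t,\tag{1}$$
with period $T=2\pi/\Omega$. Here $X=\langle x\rangle$, and brackets denote the average over the $N$ units. We also allow $N=\infty$, assuming that $\langle a^2\rangle$ and $\langle x(0)^6\rangle$ are finite. The diversity $\sigma$ is the standard deviation of the biases $a_i$. Until the final remark we take $C=1$, as in the simulations of Ref. [3]. Dropping the index, each unit then obeys
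$$\dot x=u+a-x^3,\qquad u=X+F.\tag{2}$$
The spectral amplification factor is $\eta=R^2/A^2$, where
$$R=\limsup_{n\to\infty}\left|\frac{2}{nT}\int_0^{nT}e^{i\Omega t}X\,dt\right|.\tag{3}$$
We do not assume that the solution is periodic or stable.

Let $h(y)=y^{1/3}$ be the real cube root, let $K=h'=\frac13|y|^{-2/3}$, and let $\nu$ be the distribution of $-a$. Under a constant force, the equilibria are $x=h(u+a)$ with $P(u)=F$, where
$$P(u)=u-\langle h(u+a)\rangle,\qquad P'=1-K*\nu.\tag{4}$$

This explains the mechanism. A slow signal can sweep the ensemble across a region in which $|P|<A$. Gaussian diversity makes $P$ at best cubic, so that region shrinks as $A\to0$. It would not shrink if $K*\nu=1$ on a whole interval. This is the equation for the charge on a conductor whose charges repel through the potential $K$.

Its solution is classical [9,10]. For $0<s<1$ and $|u|<1$,
$$\int_{-1}^1|u-a|^{-s}(1-a^2)^{(s-1)/2}da=\frac{\pi}{\cos(\pi s/2)}.$$
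Taking $s=2/3$, we define on $|a|<L$ the probability density
$$g_*(a)\propto(L^2-a^2)^{-1/6},\qquad L=\left[\frac{2\sqrt\pi\,\Gamma(4/3)}{3\,\Gamma(5/6)}\right]^{3/2}\approx0.904.\tag{5}$$
Its diversity is $\sigma_*=L\sqrt{3/8}\approx0.553$. With this value of $L$,
$$K*g_*=1\ \text{ on }(-L,L),\qquad K*g_*<1\ \text{ outside }[-L,L].\tag{6}$$
Indeed, $K*g_*\le1$ at $\pm L$ by Fatou's lemma, and it decreases strictly beyond these points. The corresponding function $P_*$ is odd and vanishes on $[-L,L]$. Since $-(K*g_*)'$ is bounded below by a positive constant on $(L,L+1)$, it also satisfies $P_*(L+y)\ge c\min(y^2,y)$ for $y>0$.

Here and below, $c$ denotes positive constants that may change from line to line, and $A$ is small. Our main result is the following.

**Theorem 1.**

(i) *For every ensemble, frequency and initial state, $R\le4L/\pi+cA^{1/5}$, with $c$ absolute.*

(ii) *Let the biases have density $g_*$, or cut $g_*$ into $N$ consecutive cells of equal mass and let $a_i$ be the mean of the $i$th cell. If $A\to0$ with $TA^{5/4}\to\infty$ and $NA^{3/4}\to\infty$, then $R\to4L/\pi$ for every initial state.*

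(iii) *If $R\to4L/\pi$ as $A\to0$ along a sequence of ensembles with zero mean bias and bounded diversity, their bias distributions converge weakly to $g_*$.*

(iv) *For each $r>0$ there is $c_r>0$ such that, for small $A$, every ensemble with $R\ge r$ has $N\ge c_rA^{-3/4}$ and $T\ge c_rA^{-5/4}$.*

Thus the largest possible $\eta$ is asymptotically $16L^2/(\pi A)^2\approx1.324\,A^{-2}$. For comparison, let
$$\sigma_c=\left[\frac{\Gamma(1/6)}{3\cdot2^{1/3}\sqrt\pi}\right]^{3/2}\approx0.757$$
be the static critical diversity of the Gaussian model [5].

**Theorem 2.** *Let $N=\infty$ and let the biases be centered Gaussian. There are absolute constants $c,c'>0$ such that, for every $\sigma\ge0$, frequency and initial state,*
$$\eta\le\frac{c\,A^{-2/3}}{A^{2/3}+\min(|\sigma-\sigma_c|,1)}.\tag{7}$$
*If $\sigma=\sigma_c$ and $\Omega\le c'A^{11/12}$, then $\eta\ge c'A^{-4/3}$ for every initial state.*

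At these frequencies the Gaussian peak therefore has height of order $A^{-4/3}$ and lies within $O(A^{2/3})$ of $\sigma_c$. The static Landau expansion of Ref. [5] suggests these two exponents, and Theorem 2 proves them for the driven dynamics. The optimal distribution beats every Gaussian by a factor of order at least $A^{-2/3}$.

We begin the proofs with some general bounds. Equation (2) gives
$$\tfrac12\tfrac{d}{dt}\langle x^2\rangle\le\langle x^2\rangle+\big(A+\langle a^2\rangle^{1/2}\big)\langle x^2\rangle^{1/2}-\langle x^2\rangle^2.$$
Hence $u$ is bounded, and $|x|^3\le\max(|x(0)|^3,|a|+\sup|u|)$ for each unit. This justifies differentiating the averages below. We shall also use $|x^3-y^3|\ge|x-y|^3/4$.

Let $q<\liminf u$. At late times, $y=h(q+a)-x$ obeys $\dot y\le-\delta-y^3/4$ while it is positive, for some $\delta>0$. So after a transient common to all units,
$$x\ge h(q+a).\tag{8}$$
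Averaging, letting $q\uparrow\liminf u$, and arguing in the same way from above, we find
$$P(\liminf u)\ge-A,\qquad P(\limsup u)\le A.\tag{9}$$

These bounds do not exclude jumps between distant wells. To control those we use the dissipation. Put $v=\langle\dot x^2\rangle^{1/2}$ and
$$B=\left\langle\int_{x^3}^{u+a}[h(y)-x]\,dy\right\rangle.$$
Since $u+a-x^3=\dot x$, we have
$$0\le B\le2^{2/3}v^{4/3},\qquad \dot B=-v^2+[F-P(u)]\,\dot u.\tag{10}$$

Let $\ell_k=\max u-\min u$ and $d_k=\int v^2dt$, both taken over the $k$th period. The total variation of $F$ in a period is $4A$. Integrating Eq. (10), and integrating $F\dot u$ by parts, gives
$$\sum_{k\le n}d_k\le2A\sum_{k\le n}\ell_k+O(1).$$

Given $\lambda\ge4A$, call a period *quiet* if $d_k\le\lambda\ell_k$. The other periods contribute at most $(2A/\lambda)\sum\ell_k+O(1)$ to $\sum\ell_k$. In any period, the first harmonic of $u$ has amplitude at most $2\ell_k/\pi$. Therefore
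$$R\le A+\frac{2\ell_*}{\pi(1-2A/\lambda)},\tag{11}$$
where $\ell_*$ is the upper limit of $\ell_k$ along quiet periods, or zero if there are finitely many. The next lemma shows that $P$ is nearly zero on the range covered in a quiet period.

**Lemma 1.** *Consider a quiet period in which the range of $u$ has length $\ell$. Let $\theta\le1/4$ and $\theta\ell\ge4A$. Let $J$ be that range with a length $\theta\ell$ removed from each end. The period contains two times at which $u$ lies on opposite sides of $J$ and $v\le2\lambda/\theta$. Moreover,*
$$\int_J|P|\le c\left[\lambda\ell+(\lambda/\theta)^{4/3}\right].\tag{12}$$

*Proof.* Suppose that the minimum of $u$ precedes its maximum; otherwise reverse the signs of $x$, $a$ and $F$. Between the minimum and the next arrival at $J$, $X$ changes by at least $\theta\ell-2A\ge\theta\ell/2$. Since $|\dot X|\le v$, this stretch has $\int v\,dt\ge\theta\ell/2$, while $\int v^2dt\le\lambda\ell$. So it contains a time $s$ with $v(s)\le2\lambda/\theta$. The stretch from the last exit from $J$ to the maximum likewise contains such a time $t>s$.

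For $u(s)<y<u(t)$, consider the first time after $s$ at which $u=y$. Until then no unit can rise above both $x(s)$ and $h(y+a)$. At that time $X\ge y-A$, so
$$P(y)\le A+\big\langle[x(s)-h(y+a)]_+\big\rangle.$$
The integral of the last term over $y>u(s)$ is at most $B(s)$. Hence, on $[u(s),u(t)]$,
$$\int P_+\le A\ell+B(s).$$
Integration by parts gives $|\int_s^tF\dot u\,dt|\le3A\ell$. By Eq. (10), on the same interval,
$$\int P\ge-3A\ell-\lambda\ell-B(t).$$
Now use $|P|=2P_+-P$ and the bound on $B$ in Eq. (10). ∎

We can now prove (i), by the usual device of testing against an equilibrium measure [10]. Take $\lambda=A^{4/5}$ and $\theta=A^{1/5}$, so that $(\lambda/\theta)^{4/3}=\lambda$. Consider a quiet period with $\ell\ge2L$.

Rescale $g_*$ to the interval of length $(1-4\theta)\ell$ concentric with $J$, and convolve it with a triangular probability density of half-width $\theta\ell$. The resulting density $\rho$ is supported in $J$ and has $|\rho'|\le(\theta\ell)^{-2}$. By Eq. (6) and scaling, $K*\rho\le[2L/((1-4\theta)\ell)]^{2/3}$ everywhere. Since $\int\rho P'=1-\int K*\rho\,d\nu$, we obtain, whatever $\nu$ is,
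$$1-\left[\frac{2L}{(1-4\theta)\ell}\right]^{2/3}\le\int\rho P'=-\int\rho'P\le\frac{c\lambda(\ell+1)}{\theta^2\ell^2}\le c\theta^2.$$
Thus every quiet period has
$$\ell\le2L+cA^{1/5},\tag{13}$$
and Eq. (11) gives (i).

For (iii), Eqs. (11)–(13) provide intervals whose lengths tend to $2L$ and on which $\int|P|\to0$. They stay in a bounded region, because $|\langle h(u+a)\rangle|\le(|u|+\sigma)^{1/3}$. Along a subsequence, the distributions converge weakly to some $\nu$ of zero mean, and the functions $P$ converge locally uniformly. The limiting $P$ vanishes on a closed interval $J$ of length $2L$. So $K*\nu=1$ almost everywhere on $J$, and $K*\nu\le1$ on all of $J$ by Fatou's lemma.

Let $\mu$ be $g_*$ translated to $J$. Then
$$\int K*\mu\,d\nu=\int K*\nu\,d\mu=1,$$
so Eq. (6) forces $\nu$ to be supported in $J$. Consequently
$$\int K*(\nu-\mu)\,d(\nu-\mu)\le1-2+1=0.$$
The Riesz energy of a nonzero difference of finite-energy measures is positive [10]. Hence $\nu=\mu$, and the zero mean centers $J$. This proves (iii).

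By Eqs. (11) and (12) with $\lambda=4A$ and $\theta=1/4$, a fixed distribution also has $R\to0$ unless its $P$ vanishes on some interval. If $g_*$ is rescaled to a diversity $\sigma\ne\sigma_*$, then $P'$ is a nonzero constant inside the support and strictly monotone on either side. The finite response is therefore a resonance, which occurs only at $\sigma=\sigma_*$.

We next show that the ensemble does cross a flat region. The difficulty is that units near $x=0$ relax slowly and lag behind $u$. We bound the lag with a moving profile, whose boundary layer has the scaling familiar from the dynamical hysteresis of a single unit [11].

**Lemma 2.** *There are absolute constants $\kappa,c_0>0$ with the following property. Let $\varepsilon(q)$ be positive, Lipschitz and nondecreasing on $[q_0,q_1]$, and suppose that on this interval*
$$P(q)+\Lambda(q)\le f,\qquad\Lambda=c_0\,\varepsilon^{1/3}\left\langle(1+|q+a|/\varepsilon)^{-4/3}\right\rangle.\tag{14}$$
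*If $x\ge h(q_0+a)$ for all units at time $t_0$, and $F\ge f$ on $[t_0,t_1]$, then $X\ge q_1-f$ on $[t_0+\tau,t_1]$, where*
$$\tau=\int_{q_0}^{q_1}\frac{dq}{\kappa\,\varepsilon^{5/3}}.$$

*Proof.* Let $b(z)=1/[1+(z-1)^2]$. The function $b(z)[3z^2+b'(z)]$ is positive, since $b'>0$ for $z<1$ and $|b'|\le1$. It tends to $3$ at $\pm\infty$, so it has a positive lower bound $\kappa$. The inverse $H$ of $z\mapsto z^3+b(z)$ therefore satisfies
$$0<\kappa H'(y)\le y-H^3.$$
Since $y-H^3=b(H)=O(H^{-2})$, it also satisfies
$$0<h(y)-H(y)\le c_0(1+|y|)^{-4/3}.$$
The function $H_\varepsilon(y)=\varepsilon^{1/3}H(y/\varepsilon)$ solves $y=H_\varepsilon^3+\varepsilon\,b(H_\varepsilon\varepsilon^{-1/3})$. It decreases with $\varepsilon$, because $b-zb'/3>0$.

Starting at $t_0$, move $q$ from $q_0$ at speed $\kappa\varepsilon^{5/3}$, and stop it at $q_1$. Put $\xi=H_{\varepsilon(q)}(q+a)$. The preceding inequalities and Eq. (14) give
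$$\dot\xi\le q+a-\xi^3,\qquad\langle\xi\rangle\ge q-P(q)-\Lambda\ge q-f.$$
Thus $\dot\xi\le\langle\xi\rangle+F+a-\xi^3$. Comparing with Eq. (2), we get
$$\tfrac{d}{dt}\langle(\xi-x)_+\rangle\le\langle(\xi-x)_+\rangle.$$
This average vanishes at $t_0$, so it vanishes throughout. Hence $X\ge\langle\xi\rangle\ge q-f$. ∎

To prove (ii), we first compare the $N$-unit ensemble with the continuum. Each cell has width at most $w=c/N$, because $g_*$ is bounded below on its support. The cells that come within $w$ of $-u$ change $\langle h(u+a)\rangle$ by at most their total oscillation of $h$ divided by $N$, which is at most $cw^{1/3}/N$.

In each other cell, of width $w_i$ and at distance $y_i\ge w$ from $-u$, the linear Taylor term cancels. These cells contribute at most
$$\frac cN\sum_iw_i^2y_i^{-5/3}\le\frac{cw}N\int_w^\infty y^{-5/3}dy\le\frac{cw^{1/3}}N.$$
Therefore $\sup|P-P_*|\le cN^{-4/3}=o(A)$.

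By Eq. (9) and the growth of $P_*$, we have $|u|\le L+c\sqrt A$ after a transient. So Eq. (8) holds at all late times with $q=q_0=-L-c\sqrt A$, for a larger $c$.

Fix a small $\theta>0$, and set $f=\theta A$ and $q_1=L-\theta$. Then $P\le o(A)$ on $[q_0,q_1]$. Let $\Delta=\big||q|-L\big|$. The bound $g_*\le c(|a-L|^{-1/6}+|a+L|^{-1/6})$ gives
$$\Lambda\le c\,\varepsilon^{4/3}(\varepsilon+\Delta)^{-1/6}+c\,\varepsilon^{1/3}/N.\tag{15}$$
The last term is the discretization error, bounded by the total variation of the averaged function divided by $N$.

We choose
$$\varepsilon(q)=\gamma f^{3/4}D^{1/8},\qquad D=f^{6/7}+(q+L)_+,$$
with $0<\gamma<1$. Since $\varepsilon\ge\gamma f^{6/7}$ and $\Delta\ge\theta(q+L)_+/2L$, we have $\varepsilon+\Delta\ge c\gamma\theta D$. Equation (15) becomes
$$\Lambda\le c\gamma^{7/6}\theta^{-1/6}f+o(A).$$
So Eq. (14) holds for a small $\gamma=\gamma(\theta)$. The crossing time is
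$$\tau\le c(\theta)f^{-5/4}\left[\sqrt A\,f^{-5/28}+\int_0^{2L}y^{-5/24}dy\right]=O(A^{-5/4})=o(T).$$

By Lemma 2, $X\ge L-\theta-o(1)$ during each late positive half-period, except for a fraction $O(\theta)+o(1)$ of the time. The mirror statement holds in the negative half-periods, and $|X|\le L+o(1)$ throughout. Since $\theta$ is arbitrary, $X$ approaches the square wave $L\,\mathrm{sgn}F$ in time average. Its first harmonic is $4L/\pi$, which proves (ii).

The biases may also be drawn independently from $g_*$. The sampling errors in $P$ and $\Lambda$ are then bounded by a constant times the uniform error of the empirical distribution function, which is of order $N^{-1/2}$ in probability. So (ii) holds in probability when $NA^2\to\infty$.

We turn to (iv), allowing the constants to depend on $r$. Take $\lambda=4A$ and $\theta=1/4$. By Eq. (11), some quiet period has $\ell\ge r/2$. It is also quiet for $\lambda=A^{4/5}$, so $\ell\le2$ by Eq. (13), and its dissipation is $d\le8A$. Lemma 1 gives an interval $J$ with
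$$r/4\le|J|\le1,\qquad\int_J|P|\le cA.$$
Let $I$ be the middle third of $J$.

First, $\nu(I)\ge m$ for some $m=m(r)>0$, once $A$ is small. Otherwise, translate the intervals to the origin and take a vague limit of the measures as $A\to0$. The limit $\nu$ has no mass in the interior of the limiting $I$, and $K*\nu=1$ there. This is impossible, since off the support $K*\nu$ is strictly convex or zero.

Second, this mass cannot be concentrated. Let $\psi$ be the standard Gaussian density and $\psi_\delta(y)=\psi(y/\delta)/\delta$. The Fourier transform of $K$ is $\hat K=c|k|^{-1/3}$. Define $M$ by
$$\hat M=ik\,\hat\psi/\hat K=c\,ik|k|^{1/3}\hat\psi.$$
Then $|M(y)|\le c(1+|y|)^{-7/3}$, $\int M=\int yM=0$, and $M*h=\psi$. With $M_\delta(y)=\delta^{-7/3}M(y/\delta)$, Eq. (4) yields
$$\psi_\delta*\nu=-M_\delta*P.$$

Split $P$ into its parts inside and outside $J$. The inside part contributes at most $cA\delta^{-4/3}$ in $L^1$ norm. For $u$ in the middle two thirds of $J$, the outside part contributes at most a constant $c_1$ independent of $\delta$. This is because $P$ is small somewhere in $J$ and $h$ is Hölder continuous, so that $|P(y)|\le c(1+|y-u|)$. On that region, therefore,
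$$\int(\psi_\delta*\nu-c_1)_+\le cA\delta^{-4/3}.\tag{16}$$

Divide the line into bins of length $\delta=\gamma A^{3/4}$. Call a bin *light* if its mass is at most $2c_1\delta/\psi(1)$. On a bin of mass $\omega$ we have $\psi_\delta*\nu\ge\psi(1)\omega/\delta$. By Eq. (16), the bins that meet $I$ and are not light carry total mass at most $c\gamma^{-4/3}$.

For large $\gamma$, at least a fraction $m/2$ of the units thus have $-a$ in $I$ and in a light bin. One such unit has mass $1/N\le c\delta$, which is the bound on $N$.

For the bound on $T$, discard the units with $|\dot x|>|J|/6$ at either of the two times given by Lemma 1. They form a fraction $O(A^2)$, leaving a set $S$ of mass at least $m/4$. Since $x^3=u+a-\dot x$, each unit of $S$ crosses the interval $|x|\le\delta^{1/3}$ between those times.

While it does so, either $|u+a|\le2\delta$ or $|\dot x|\ge\delta$. At any instant, the units of $S$ with $|u+a|\le2\delta$ have mass at most $c\delta$, because they lie in light bins. Averaging the distance traveled over $S$, and using the Cauchy–Schwarz inequality, gives
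$$\tfrac m2\,\delta^{1/3}\le(c\,\delta Td)^{1/2}+d/\delta.$$
The last term is at most $8\gamma^{-4/3}\delta^{1/3}$, and is absorbed on the left if $\gamma$ is large. Hence $T\ge c\delta^{-1/3}/A=cA^{-5/4}$. This completes the proof of Theorem 1.

We now treat Gaussian diversity. Writing $K$ as a mixture of Gaussians gives
$$K*\nu(u)=\frac1{3\Gamma(1/3)}\int_0^\infty\frac{s^{-2/3}}{\sqrt{1+2s\sigma^2}}\exp\left(-\frac{su^2}{1+2s\sigma^2}\right)ds.\tag{17}$$
This is largest at $u=0$, where it equals $(\sigma_c/\sigma)^{2/3}$. For $\sigma\ge2\sigma_c$ we have $P'\ge1-2^{-2/3}$. Equation (9) then gives $R\le cA$, which implies Eq. (7).

For $\sigma\le2\sigma_c$, Eq. (9) confines $u$ at late times to a fixed interval $[-U,U]$, which we take large enough to contain all zeros of $P$. Differentiating Eq. (17) and keeping only $0<s<1$ shows that $P''(u)\ge cu$ on $(0,U]$. The function
$$p(u)=P(u)/u=\int_0^1P'(su)\,ds$$
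therefore increases with $u^2$ at a rate bounded below, starting from $p(0)=1-(\sigma_c/\sigma)^{2/3}$. It follows that on $[-U,U]$
$$|P(u)|\ge c\,|u|\,|u^2-\zeta|,\qquad|\zeta|\ge c\,|\sigma-\sigma_c|.\tag{18}$$

For $\sigma\ge\sigma_c$, take $\zeta=\sigma_c-\sigma$. For $\sigma<\sigma_c$, take $\zeta=u_0^2$, where $u_0$ is the positive zero of $p$. This zero is continuous and positive on $0\le\sigma<\sigma_c$. Near $\sigma_c$ it satisfies $|p(0)|\le cu_0^2$, because $P'''$ is bounded there. This gives the stated bound on $\zeta$.

Apply Lemma 1 with $\lambda=4A$ and $\theta=1/4$ to a late quiet period with $\ell\ge16A$. At least half of $J$ lies at distance at least $\ell/24$ from all three roots $0,\pm\sqrt\zeta$ in the complex plane. Every point is also at distance at least $\sqrt{|\zeta|}/2$ from two of them. Equations (12) and (18) thus give
$$\ell^2(\ell^2+|\zeta|)\le c(A\ell+A^{4/3}).$$
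Hence $\ell\le cA^{1/3}$, and then $\ell^2\le cA^{4/3}/(A^{2/3}+|\zeta|)$. This last bound also holds when $\ell<16A$. Inserting it in Eq. (11) proves Eq. (7).

At $\sigma=\sigma_c$, $P$ is increasing and comparable to $u^3$ on $[-U,U]$, so $|u|\le cA^{1/3}$ at late times. Use Lemma 2 with $f=\theta A$, with $q_0=-cA^{1/3}$, and with $q_1$ defined by $P(q_1)=f/2$. The density is bounded, so $\Lambda\le c\varepsilon^{4/3}$. A constant $\varepsilon=\gamma f^{3/4}$ with small $\gamma$ then satisfies Eq. (14), and $\tau\le c(\theta)A^{-11/12}$.

If $\tau\le\theta T$, we obtain $X\,\mathrm{sgn}F\ge c(\theta A)^{1/3}$ except within $O(\theta T)$ of the zeros of $F$. In those windows $|X\sin\Omega t|\le c\theta A^{1/3}$. So
$$R\ge(c_2\theta^{1/3}-c_3\theta^2)A^{1/3},$$
with absolute constants $c_2,c_3>0$. Fixing a small $\theta$ proves Theorem 2.

In conclusion, the shape of the diversity determines the order of magnitude of the resonance. The response of the best Gaussian ensemble vanishes as $A^{1/3}$. The response of the ensemble with density $g_*$ stays finite and spans about 90% of the distance between the wells of an isolated unit. No other ensemble does asymptotically better. The cost is a long period, many units and accurate tuning of the biases.

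A last remark concerns the coupling. For fixed $C>1$, let $h$ be the inverse of $x^3+(C-1)x$, and put $u=CX+F$ and $P=u-C\langle h(u+a)\rangle$. Use $x^3+(C-1)x$ as the lower limit in $B$. Then $\dot B=-v^2+(F-P)\dot u/C$, and the proofs of Eq. (11) and Lemma 1 change only by factors of $C$.

If $R$ stayed bounded away from zero as $A\to0$, for any choice of ensembles and frequencies, the vague limit used for (iv) would give $C\,h'*\nu=1$ on an interval. But $h'$ now extends to a bounded analytic function on a strip around the real axis, and it decays at infinity. So $h'*\nu$ is real analytic and decays, which is a contradiction. Among fixed couplings $C\ge1$, only $C=1$ therefore allows a finite response to a vanishing signal. Our arguments do not cover $C<1$, where single units are hysteretic, or the excitable ensembles of Ref. [3].

---

[1] R. Benzi, A. Sutera and A. Vulpiani, J. Phys. A **14**, L453 (1981).

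[2] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] C. J. Tessone, C. R. Mirasso, R. Toral and J. D. Gunton, Phys. Rev. Lett. **97**, 194101 (2006); arXiv:cond-mat/0605082.

[4] R. Toral, E. Hernández-García and J. D. Gunton, arXiv:0806.2106.

[5] N. Komin, L. Lacasa and R. Toral, arXiv:1009.4631, and references therein.

[6] C. Liu et al., Chaos **32**, 083112 (2022).

[7] M. Patriarca, S. Scialla, E. Heinsalu, M. E. Yamakou and J. H. E. Cartwright, arXiv:2502.00900.

[8] H. S. Seung, D. D. Lee, B. Y. Reis and D. W. Tank, Neuron **26**, 259 (2000).

[9] G. Pólya and G. Szegő, J. Reine Angew. Math. **165**, 4 (1931).

[10] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, Berlin, 1972), Chaps. I and II.

[11] G. H. Goldsztein, F. Broner and S. H. Strogatz, SIAM J. Appl. Math. **57**, 1163 (1997).
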